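\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
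\allowdisplaybreaks

\begin{document}

\title[The Chern character with minimal smoothness]
{The Chern Character of Semifinite Spectral Triples with Minimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}
Carey, Phillips, Rennie and Sukochev proved that the residue cocycle of a
$QC^\infty$ semifinite spectral triple represents its Chern character. We
determine the exact order of smoothness that this theorem requires, for unital
and nonunital algebras. The resolvent cocycle needs no smoothness. In spectral
dimension $q$ the residue cocycle needs $QC^{[q/2]}$, and for odd triples an
antisymmetrised form of it needs only $QC^{[(q-1)/2]}$. These orders are optimal.
With one derivative fewer than $[q/2]$ in the even case, or $[(q-1)/2]$ in the odd
case, there are spectral triples with nonzero index for which every residue in the
Connes-Moscovici formula exists and vanishes.
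\footnote{AMS Subject classification: 19K56, 58B34, 46L87. Keywords and Phrases:
local index formula, spectral triple, cyclic cohomology, Chern character,
multiple operator integral.}

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM2} writes the Chern
character of a spectral triple $(\A,\HH,\D)$ as a finite sum of residues of zeta
functions. Higson gave a second proof \cite{Hi}. Carey, Phillips, Rennie and
Sukochev extended the index formula to semifinite von Neumann algebras
\cite{CPRS2,CPRS3} by means of a function valued `resolvent cocycle', and proved in
\cite{CPRS4} that its residue represents the Chern character. Carey, Gayral,
Rennie and Sukochev \cite{CGRS} then treated nonunital algebras, and theirs is the
most general form of the theorem known to us. All of these results assume that the
triple is $QC^\infty$, so that $a$ and $[\D,a]$ have bounded iterated commutators
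of every order with $|\D|$.

Some earlier work points beyond this hypothesis. For unital triples, the JLO
cocycle \cite{JLO} was identified with the Chern character without the
pseudodifferential calculus in \cite{CM1}, and by Lai \cite{La} in the semifinite
case. Rennie and Senior \cite{RS} showed that the resolvent cocycle computes the
index when $\A$ is smooth and $[\D,\A]$ merely preserves the Sobolev spaces of
$\D$. These papers do not say how much smoothness is needed for the formula in
terms of zeta functions. That is the question answered here.

We prove three theorems. Let $q\geq0$ be the spectral dimension, and let $P=0$ for
even triples and $P=1$ for odd ones. The first, Theorem \ref{approx}, says that
for {\em every} finitely summable triple the resolvent cocycle is cohomologous to
$(r-(1-q)/2)^{-1}$ times the Chern character, modulo functions holomorphic at
$r=(1-q)/2$.

The second, Theorem \ref{main}, says that the residue cocycle represents the Chern
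character as soon as $[\D,a]$ has $\beta$ derivatives in an $L^2$ sense, with
$\beta>q/2-1$. In the odd case we gain half a derivative by antisymmetrising the
component of degree one. There is thus a local formula whenever
\[
\beta>\frac{q-P}{2}-1,
\]
and in particular for $QC^k$ triples with $k=[(q-P)/2]$, where $[\cdot]$ is the
integer part. No smoothness is needed for even triples with $q<2$ or odd triples
with $q<3$. The coefficients in the formula are the usual ones. So are the zeta
functions, provided that $\A$ and $[\D,\A]$ preserve the Sobolev spaces in the
sense of Definition \ref{smooth}. Otherwise a cut-off is used to define them.

The third, Theorem \ref{sharp}, says that these bounds cannot be improved. At
$\beta=(q-P)/2-1$ no other choice of coefficients helps, because all the residues
can vanish while the index does not. For twisted spectral triples a vanishing
result of this kind, with a different mechanism, is due to Goffeng, Mesland and
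Rennie \cite{GMR}.

The proofs rest on the following observations.

$\bullet$ The homotopy $\D|\D|^{-u}$ of \cite{CM1,Hi,CPRS4} can be replaced by a
bounded perturbation $t\D+vF$ in the double of the triple. One transgression
formula then suffices, and $\D$ need not be invertible.

$\bullet$ Under a trace, a product that moves up the spectrum of $|\D|$ must also
move back down. Two factors therefore share the cost of the remainder in the
pseudodifferential expansion, which accounts for the exponent $q/2$.

$\bullet$ At the critical smoothness the remainder is governed by a measure on
$(0,\infty)$, and the residues see only its integer moments. As Stieltjes
discovered \cite{St}, these can all be zero for a nonzero measure.

Section 2 contains the definitions and the basic estimate, and Section 3 the
cyclic cohomology we use. The cocycles are defined and the theorems on the residue
cocycle are stated in Section 4. Section 5 proves the positive results, Section 6
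constructs the examples, and Section 7 gives two corollaries.

\section{Definitions and Background}

\subsection{Semifinite Spectral Triples}

Let $\cn$ be a von Neumann algebra on a separable Hilbert space $\HH$, with a
faithful normal semifinite trace $\tau$. We write $\LL^p$ for the ideal of
$T\in\cn$ with $\|T\|_p=\tau(|T|^p)^{1/p}<\infty$. Given a self-adjoint $\D$
affiliated to $\cn$, put
\[
\Lambda=(1+\D^2)^{1/2},\qquad dT=[\D,T],\qquad \delta(T)=[\Lambda,T],
\]
and let $T^{(k)}$ be the $k$-fold commutator $[\D^2,[\dots,[\D^2,T]\dots]]$.

\begin{defn}
A {\bf spectral triple} $(\A,\HH,\D)$ consists of such a $\D$ and a $*$-algebra
$\A\subset\cn$, with or without unit, such that each $a\in\A$ preserves the domain
of $\D$, $da$ extends to an element of $\cn$, and $a\Lambda^{-1}$ is
$\tau$-compact. It is {\bf even} ($P=0$) if it comes with a self-adjoint unitary
$\gamma\in\cn$ which commutes with $\A$ and anticommutes with $\D$. Otherwise it is
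{\bf odd} ($P=1$), and we put $\gamma=1$. It is {\bf finitely summable} if, for
some $q\geq 0$,
\[
\A\cup d\A\subset\II:=\{T\in\cn:\ T\Lambda^{-s}\in\LL^1\text{ for all }s>q\}.
\]
The least such $q$ is the {\bf spectral dimension}. We let $M$ be the least
nonnegative integer of parity $P$ with $M+1>q$.
\end{defn}

All our triples are finitely summable, of spectral dimension $q$. If $\A$ contains
the identity of $\cn$, then $\II=\cn$, and $q$ and $M$ are as in \cite{CPRS4}. In
general $\II$ is a left ideal, stable under right multiplication by elements of
$\cn$ commuting with $\Lambda$. We use the standard interpolation inequality
\begin{equation}\label{interp}
\|TA^\sigma\|_{1/\sigma}\leq\|T\|^{1-\sigma}\|TA\|_1^\sigma,
\qquad 0\leq A\in\cn,\quad 0<\sigma\leq1.
\end{equation}
It shows that $T\Lambda^{-c}\in\LL^p$ whenever $T\in\II$, $p\geq1$ and $cp>q$.

\subsection{Smoothness}

Let $E$ be the spectral measure of $\Lambda$. Put $E_k=E([k,k+1))$ for $k\geq1$,
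$\Pi_i=E([2^i,2^{i+1}))$ for $i\geq0$, and $\Pi_{<L}=\sum_{i<L}\Pi_i$. The next
definition uses only the blocks $\Pi_iT\Pi_j$ of $T$. It therefore applies to
$T=\delta(a)$ even if this commutator is unbounded.

\begin{defn}\label{smooth}
For $\beta\geq0$ we write $T\in W^\beta$ if $\sup_{i,j}\|\Pi_iT\Pi_j\|<\infty$ and
\begin{equation}\label{sobolev}
\sum_{k,l\geq1}(1+|k-l|)^{2\beta}\min(k,l)^{-s}\|E_kTE_l\|_2^2<\infty
\quad\text{for all }s>q.
\end{equation}
We call $T$ {\bf rapidly decreasing} if, for all $n$ and all $s>q$,
\[
\|\Pi_iT\Pi_j\|+2^{-s\min(i,j)/2}\|\Pi_iT\Pi_j\|_2\leq C_{n,s}2^{-n|i-j|}.
\]
The triple is $\boldsymbol{QW^\beta}$ if $d\A\subset W^\beta$. It is
$\boldsymbol{QC^k}$ if $\delta^j(T)\in\II$ for $0\leq j\leq k$ and
$T\in\A\cup d\A$. It is {\bf tame} if $\Lambda^nT\Lambda^{-n}\in\II$ for all
$n\in\Z$ and $T\in\A\cup d\A$.
\end{defn}

\begin{rems*}
For unital triples, $QC^k$ has its usual meaning, and tameness says that $\A$ and
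$d\A$ lie in the class w-OP$^0$ of \cite{RS}. The smoothly summable triples of
\cite{CGRS} are $QC^\infty$ in our sense. On a flat torus, Fourier series show that
$da\in W^\beta$ for every Lipschitz function $a$ in the Sobolev space
$H^{\beta+1}$.
\end{rems*}

\begin{lemma}\label{classes}
1) Every triple is $QW^0$, every $QC^k$ triple is $QW^k$, and every $QC^\infty$
triple is tame.

2) If $a\in\A$ and $da\in W^\beta$, then $a\in W^{\beta+1}$ and
$\delta(a),\ \Lambda a\Lambda^{-1}\in W^\beta$.

3) In a tame triple, $a$, $da$, $\delta(a)$ and $\Lambda a\Lambda^{-1}$ are rapidly
decreasing.
\end{lemma}

\begin{proof}
If $T,T^*\in\II$, then $T\Lambda^{-s/2}$ and $\Lambda^{-s/2}T$ lie in $\LL^2$, so
$T\in W^0$. Left and right multiplication by $\Lambda$ commute on
$L^2(\cn,\tau)$, so the spectral theorem gives
\begin{equation}\label{gap}
(|k-l|-1)\|E_kTE_l\|_2\leq\|E_k\delta(T)E_l\|_2 .
\end{equation}
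Hence $QC^k$ implies $QW^k$. Tameness of $QC^\infty$ triples follows by iterating
$\Lambda T\Lambda^{-1}=T+\delta(T)\Lambda^{-1}$ and
$\Lambda^{-1}T\Lambda=T-\Lambda^{-1}\delta(T)$.

On each block we have $\Lambda\delta(a)+\delta(a)\Lambda=\D\,da+da\,\D$, and so
\[
\delta(a)=\int_0^\infty e^{-u\Lambda}(\D\,da+da\,\D)e^{-u\Lambda}du .
\]
Thus $\Pi_i\delta(a)\Pi_j$ and $E_k\delta(a)E_l$ are at most twice as large as the
corresponding blocks of $da$, both in norm and in $\LL^2$. Together with
\eqref{gap} and $(k+1)/l\leq2+|k-l|$, this proves 2). For 3), apply
\eqref{interp} to $\Lambda^nT\Lambda^{-n}$ with $T=a,da$ and $n$ of either sign,
and use the same comparison for $\delta(a)$.
\end{proof}

\subsection{A Substitute for the Pseudodifferential Calculus}

We need an elementary case of the multiple operator integrals of \cite{ACDS}. See
\cite{HMN} for their use with smooth triples. Let $m\geq1$ and
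$T_0,\dots,T_m\in W^0$, and let $Q=I_0\times\dots\times I_m$ be a bounded box in
$[1,\infty)^{m+1}$. For $K$ smooth on the closure of $Q$ put
\[
\tau_Q(K)=\int_QK(\lambda_0,\dots,\lambda_m)\,
\tau\big(\gamma T_0E(d\lambda_0)T_1E(d\lambda_1)\cdots T_mE(d\lambda_m)\big).
\]
This is the unique continuous linear functional of $K$ with the evident value on
products $f_0(\lambda_0)\cdots f_m(\lambda_m)$, and it is additive under
subdivision of $Q$. To construct it, rescale $Q$ to the unit cube, extend $K$ to a
periodic function on a larger cube, and expand in a Fourier series. With
$X_j=E(I_{j-1})T_jE(I_j)$ and $I_{-1}=I_m$, H\"older's inequality gives, for any
$g\neq h$,
\begin{equation}\label{box}
|\tau_Q(K)|\leq C\|K\|_Q\|X_g\|_2\|X_h\|_2\prod_{j\neq g,h}\|X_j\|,\qquad
\|K\|_Q=\max_{|\ell|\leq m+2}\ \sup_Q|\partial^\ell K|\prod_j|I_j|^{\ell_j}.
\end{equation}
For $i=(i_0,\dots,i_m)$ let $Q_i=\prod_j[2^{i_j},2^{i_j+1})$, and set
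\begin{equation}\label{series}
[K;T_0,\dots,T_m]=\sum_i\tau_{Q_i}(K).
\end{equation}
Write $\lambda_-=\min\lambda_j$ and $\lambda_+=\max\lambda_j$. Let
$S^{\kappa,\nu}$ be the space of smooth functions on $[1,\infty)^{m+1}$ such that
$|\lambda^\ell\partial^\ell K|\leq
C_\ell\lambda_-^{-\kappa}(\lambda_+/\lambda_-)^\nu$ for all multi-indices $\ell$.
We say that $K$ {\bf vanishes to order} $n\geq0$ if its derivatives of order less
than $n$ vanish on the diagonal $\lambda_0=\dots=\lambda_m$.

\begin{prop}\label{twojumps}
Let $T_j\in W^{\beta_j}$ and $\theta=\min_{g\neq h}(\beta_g+\beta_h)$. Let
$K\in S^{\kappa,\nu}$ vanish to order $n$. Suppose that $\nu<0$, or that all the
$T_j$ are rapidly decreasing. If
\[
\kappa+\min(n,\theta)>q,
\]
then \eqref{series} converges absolutely, uniformly over bounded sets of such $K$.
\end{prop}

\begin{proof}
Fix $s$ with $q<s<\kappa+\min(n,\theta)$. By \eqref{sobolev},
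\begin{equation}\label{tail}
\sum_{\min(k,l)\leq r,\ 1+|k-l|\geq\omega}\|E_kT_jE_l\|_2^2
\leq Cr^s\omega^{-2\beta_j},\qquad r,\omega\geq1.
\end{equation}
Given $m+1$ integers placed round a circle, call their maximum minus their minimum
the {\em spread}, and call a step of size at least $2$ between neighbours a
{\em jump}. If the spread exceeds $m$, then each of the two arcs from a minimal
entry to a maximal entry contains a jump. The first jump on each arc starts within
$m$ of the minimum. For a box $Q_i$ put $r=2^{\min i_j}$ and $R=2^{\max i_j}$.

Suppose first that $i$ has spread greater than $m$, and let $g,h$ be the two jumps
just described. By \eqref{tail}, $\|X_j\|_2\leq Cr^{s/2-\beta_j}$ for $j=g,h$. So
\[
|\tau_{Q_i}(K)|\leq Cr^{s-\theta-\kappa}(R/r)^\nu .
\]
At most $(1+\log_2(R/r))^{m+1}$ boxes have given $r$ and $R$, so these terms are
summable if $\nu<0$. In the rapidly decreasing case, take a weighted geometric
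mean of the two available bounds for $\|X_g\|_2$ and $\|X_h\|_2$, and use the decay
of the other $\|X_j\|$. At the cost of an arbitrarily small power of $r$, we gain
$\prod_j2^{-N|i_j-i_{j-1}|}\leq(R/r)^{-N}$ for any $N$. The terms are again
summable.

For each $r$ there remain a bounded number of boxes, all inside
$[r,2^{m+1}r)^{m+1}$. Cut them into cubes of side $r$. Keep bisecting the sides of
each cube $\prod_j[n_j\omega,(n_j+1)\omega)$ until either $(n_j)$ has spread
greater than $m$ or $\omega=1$. A cube produced by bisection has spread at most
$2m+1$, so all the final cubes $Q$ have bounded spread. This has two consequences.
First, $Q$ lies within distance $C\omega$ of the diagonal, so Taylor's formula
gives $\|K\|_Q\leq Cr^{-\kappa}(\omega/r)^n$. Second, a given interval of length
$\omega$ is a side of only boundedly many final cubes.

In \eqref{box} take $g,h$ to be two jumps if $\omega>1$, and any two indices if
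$\omega=1$. By the Cauchy-Schwarz inequality and \eqref{tail}, the final cubes of
side $\omega$ contribute at most
\[
Cr^{-\kappa}(\omega/r)^n\,r^s\omega^{-\theta}\leq Cr^{s-\kappa-\min(n,\theta)}.
\]
There are $1+\log_2r$ values of $\omega$, so the sum over $\omega$ and
$r=1,2,4,\dots$ converges. Only finitely many of the constants $C_\ell$ were used,
which gives the uniformity.
\end{proof}

\begin{rem*}
We also meet the case $T_0=1$. The bracket is then that of $T_1,\dots,T_m$ with $K$
restricted to $\lambda_0=\lambda_m$, and the proposition applies to it if
$m\geq2$. If $m=1$, $T_1\in\II$ and $n\geq1$, the bracket is zero.
\end{rem*}

\section{Cyclic Cohomology and Chern Characters}

Let $\tilde\A=\A\oplus\C1$. We take $C^0=\A^*$ and, for $m\geq1$, we take $C^m$ to
be the space of linear functionals on $\tilde\A\otimes\A^{\otimes m}$. The
coboundaries of $\phi\in C^m$ are
\begin{align*}
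b\phi(a_0,\dots,a_{m+1})&=\sum_{j=0}^m(-1)^j\phi(a_0,\dots,a_ja_{j+1},\dots,a_{m+1})
+(-1)^{m+1}\phi(a_{m+1}a_0,\dots,a_m),\\
B\phi(a_0,\dots,a_{m-1})&=\sum_{j=0}^{m-1}(-1)^{(m-1)j}
\phi(1,a_j,\dots,a_{m-1},a_0,\dots,a_{j-1}).
\end{align*}
The {\bf cyclic cohomology} group $HC^M(\A)$ consists of the $(b+B)$-cocycles
$(\phi_P,\phi_{P+2},\dots,\phi_M)$, modulo coboundaries of cochains of the other
parity and of degree at most $M-1$. Equality in $HC^M(\A)$ implies equality in
periodic cyclic cohomology.

For cochains whose values are holomorphic in $z$ on a right half-plane, we write
\[
\phi^z\sim\phi'^z\qquad\text{if}\qquad\phi^z-\phi'^z=(b+B)\psi^z+h^z .
\]
Here $\psi^z$ must be holomorphic on a right half-plane and of degree at most
$M-1$, and $h^z$ must be holomorphic for $\re z>-\epsilon$, for some $\epsilon>0$.

As in \cite{CPRS4,CGRS}, the Chern character is defined on the {\bf double}
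$\HH\oplus\HH$. There $a\in\A$ acts as $a\oplus0$, the grading in the even case is
$\gamma\oplus-\gamma$, and
\[
\D_0=\begin{pmatrix}\D&0\\0&-\D\end{pmatrix},\qquad
F=\begin{pmatrix}\D&1\\1&-\D\end{pmatrix}\Lambda^{-1},\qquad F^2=1 .
\]
We keep the symbols $a,da,\gamma,\Lambda,\tau,\II$ for the doubled objects. Note
that $[F,a]\in\II$.

\begin{lemma}\label{Fcomm}
Let $p=M+1$, and let $\epsilon>0$ satisfy $(1-2\epsilon)p>q$. Then
$[F,a]\Lambda^\epsilon\in\LL^p$ for all $a\in\A$.
\end{lemma}

\begin{proof}
Put $R_w=(\D+iw)^{-1}$ for real $w$ with $|w|\geq1$. Since
$[R_w,a]=-R_w\,da\,R_w$,
\[
\|[R_w,a]\Lambda^\epsilon\|_p\leq
|w|^{-1}\|da\,\Lambda^{2\epsilon-1}\|_p\|\Lambda^{1-\epsilon}R_w\|
\leq C|w|^{-1-\epsilon},
\]
and likewise in operator norm. The nonzero entries of $[F,a]$ are
$[\D\Lambda^{-1},a]$, $-a\Lambda^{-1}$ and $\Lambda^{-1}a$. For the first use
$\D\Lambda^{-1}=\pi^{-1}\int_0^\infty(R_w+R_{-w})dv$ with $w=\sqrt{1+v^2}$. The
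second is covered by \eqref{interp}. The third is a unitary times
$R_1a=aR_1+[R_1,a]$.
\end{proof}

The {\bf Chern character}, with the $(b,B)$ normalisation of \cite{CPRS4}, is the
cocycle $Ch_F=(2i)^{P/2}\ch$, where
\[
\ch(a_0,\dots,a_M)=\frac{\Gamma(M/2+1)}{2\cdot M!}\,
\tau(\gamma F[F,a_0][F,a_1]\cdots[F,a_M]).
\]
Its pairing with $K$-theory computes the index \cite{Co,CGRS}.

\section{The theorems on the residue cocycle}

\subsection{The resolvent cocycle}

For self-adjoint $X$, and $\Delta_m$ the standard simplex of volume $1/m!$, put
\[
\la A_0,\dots,A_m\ra_X=\int_{\Delta_m}
\tau\big(\gamma A_0e^{-\sigma_0X^2}\cdots A_me^{-\sigma_mX^2}\big)d\sigma .
\]
The JLO cochains are $J_m(X)(a_0,\dots,a_m)=\la a_0,[X,a_1],\dots,[X,a_m]\ra_X$.
By Lemma \ref{heat} below, the Mellin transform
\[
\JJ^z_m=2\int_0^\infty t^{2z-1}e^{-t^2}J_m(t\D)\,dt
\]
is holomorphic for $\re z>(q-m)/2$. We always put $z=r-(1-q)/2$, so that the
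critical point of \cite{CPRS4} is $z=0$.

\begin{defn}
The {\bf resolvent cocycle} has components
\[
\phi^r_m=(2i)^{P/2}\frac{\sqrt\pi}{\Gamma(z+1/2)}\,\JJ_m^z,\qquad m=P,P+2,\dots,M.
\]
\end{defn}

This agrees with the definition in \cite{CPRS4}, which is
\[
\eta_m\int_0^\infty v^m\tau\Big(\frac{\gamma}{2\pi i}\int_l\lambda^{-z-1/2}
a_0R\,da_1R\cdots da_mR\,d\lambda\Big)dv,\qquad R=(\lambda-\Lambda^2-v^2)^{-1},
\]
with $l$ a vertical line separating $0$ from $[1,\infty)$ and
$\eta_m=(-\sqrt{2i})^P2^{m+1}\Gamma(m/2+1)/m!$. Indeed, writing
$\lambda^{-z-1/2}$ as a Laplace transform turns the trace into
\[
\frac{(-1)^m}{\Gamma(z+1/2)}\int_0^\infty u^{z+m-1/2}e^{-u(1+v^2)}
\la a_0,da_1,\dots,da_m\ra_{\sqrt u\D}\,du .
\]
It remains to do the Gaussian integral in $v$ and use the duplication formula.

\subsection{The residue cocycle}

Without smoothness, products of the operators $(da)^{(k)}$ need not be defined. We
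deal with this by a truncation modelled on Bony's paraproduct \cite{Bo}.

\begin{defn}
A {\bf cut-off} is an even function $\rho\in C_c^\infty(\R)$ which equals $1$ near
$0$. Writing $\rho(y)=\int e^{i\xi y}\hat\rho(\xi)d\xi$, we set
$T^\flat=\int\Lambda^{i\xi}T\Lambda^{-i\xi}\hat\rho(\xi)d\xi$. For a tame triple we
also allow the {\bf trivial cut-off} $\rho=1$, for which $T^\flat=T$.
\end{defn}

Thus $\flat$ multiplies $E(d\lambda)TE(d\mu)$ by $\rho(\log(\lambda/\mu))$. If
$\rho$ has compact support, then $\Lambda^wT^\flat\Lambda^{-w}$ is obtained by
using $e^{wy}\rho(y)$ in place of $\rho$. It is therefore an entire $\cn$-valued
function of $w$, which lies in $\II$ if $T$ does. So for any cut-off and any
$k=(k_1,\dots,k_m)$, the {\bf zeta function}
\begin{equation}\label{zeta}
\zeta_k(z;a_0,\dots,a_m)=\tau\big(\gamma a_0^\flat(da_1^\flat)^{(k_1)}\cdots
(da_m^\flat)^{(k_m)}\Lambda^{-2|k|-m-2z}\big)
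\end{equation}
is holomorphic for $\re z>(q-m)/2$. With
$\alpha(k)^{-1}=k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m)$, put
\begin{equation}\label{Z}
\ZZ^z_m=\sum_{|k|\leq M-m}(-1)^{|k|}\alpha(k)\,\Gamma(z+|k|+m/2)\,\zeta_k(z;\cdot),
\qquad m=P,P+2,\dots,M.
\end{equation}
In the odd case we define $\tilde\ZZ^z$ by $\tilde\ZZ^z_m=\ZZ^z_m$ for $m\geq3$ and
\[
\tilde\ZZ_1^z(a_0,a_1)=\tfrac12\big(\ZZ^z_1(a_0,a_1)-\ZZ^z_1(a_1,a_0)\big),
\qquad\tilde\ZZ^z_1(1,a_1)=0,\qquad a_0,a_1\in\A.
\]

Fix a path from $+\infty$ to $0$ through the half-plane $\re z>0$. Consider the
vector space of functions holomorphic on some right half-plane, two being
identified if they agree far to the right. The residue at $0$ is a linear
functional on the subspace of functions which continue along the path to a deleted
neighbourhood of $0$. A {\bf generalised residue} $\Res$ is any linear extension of
it to the whole space. Arbitrary linear extensions are used in a similar way by
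Perrot \cite{Pe}. The triple has {\bf isolated spectral dimension} if the zeta
functions in \eqref{Z} lie in the subspace, and then no extension is needed.

\begin{defn}
Let $g(z)=(2\pi i)^{P/2}/\Gamma(z+1-P/2)$. The {\bf residue cochain} is
$\phi=\Res(g(z)\ZZ^z)$. In the odd case the {\bf antisymmetrised residue cochain}
is $\tilde\phi=\Res(g(z)\tilde\ZZ^z)$.
\end{defn}

For a $QC^\infty$ triple with isolated spectral dimension and $\rho=1$, expanding
the quotient of Gamma functions in powers of $z$ shows that $\phi$ is the residue
cocycle of \cite{CPRS2,CPRS3}.

\subsection{Statement of the theorems}

\begin{thm}\label{main}
Let $(\A,\HH,\D)$ be a $QW^\beta$ semifinite spectral triple, unital or not, with
spectral dimension $q\geq0$. Choose any cut-off and any generalised residue.

1) If $\beta>q/2-1$, then $\phi$ is a cocycle and $[\phi]=[Ch_F]$ in $HC^M(\A)$.
This applies to every $QC^{[q/2]}$ triple.

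2) If the triple is odd and $\beta>(q-3)/2$, then $\tilde\phi$ is a cocycle and
$[\tilde\phi]=[Ch_F]$ in $HC^M(\A)$. For $q\geq1$ this applies to every odd
$QC^{[(q-1)/2]}$ triple.
\end{thm}

\begin{thm}\label{sharp}
There are tame unital spectral triples, with $\cn=\mathcal B(\HH)$ and the usual
trace, having the following properties for the trivial cut-off.

1) Let $P\in\{0,1\}$, let $q\geq2+P$ be real, and put $\beta=(q-P)/2-1$. There is a
$QW^\beta$ and $QC^{[\beta]}$ triple of parity $P$ and spectral dimension $q$ whose
index pairing is nonzero, although all the zeta functions \eqref{zeta} with
$m\equiv P\pmod 2$ extend holomorphically to $\re z>-1$, and those with $m=0$ (in
the even case) vanish at $z=0$.

2) Let $q\geq2$ be real, and put $\beta=q/2-1$. There is an odd $QW^\beta$ and
$QC^{[\beta]}$ triple with isolated spectral dimension $q$ for which $\phi$ is not
a cocycle.
\end{thm}

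\begin{rems*}
(i) In Theorem \ref{sharp} 1) the residue cochain and its antisymmetrisation are
zero. Changing the sign of $\gamma$ (even case) or $\D$ (odd case) changes the sign
of the index, and all the residues stay zero. So no function of these residues can
compute the index. For smaller $q$ than in Theorem \ref{sharp}, the corresponding
part of Theorem \ref{main} holds with $\beta=0$.

(ii) The removal of isolated spectral dimension is a formal matter, and the cocycle
may then depend on $\Res$. The substance of Theorem \ref{main} is the order of
smoothness.

(iii) The function valued cochains of Section 5 are bounded by the seminorms
implicit in Section 2, so Theorems \ref{approx} and \ref{expansion} also hold with
continuous cochains. Theorem \ref{main} concerns algebraic cochains. We assume
nothing about the continuity of residues and claim nothing about it. See \cite{PW}
for that question.
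\end{rems*}

\section{The resolvent and residue cocycles represent the Chern character}

\subsection{Preamble}

Theorem \ref{main} will follow from two statements about function valued cochains.
All cochains $\JJ^z$, $\ZZ^z$ and $\tilde\ZZ^z$ have components in degrees
$P,P+2,\dots,M$.

\begin{thm}\label{approx}
For every finitely summable semifinite spectral triple, $\JJ^z\sim z^{-1}\ch$.
Hence $(\phi^r_m)_{m=P}^M\sim(r-(1-q)/2)^{-1}Ch_F$.
\end{thm}

\begin{thm}\label{expansion}
Let the triple be $QW^\beta$, and choose any cut-off.

1) If $\beta>q/2-1$, then $\JJ^z-\ZZ^z$ is holomorphic on a half-plane
$\re z>-\epsilon$ with $\epsilon>0$.

2) If the triple is odd and $\beta>(q-3)/2$, then $\JJ^z\sim\tilde\ZZ^z$.
\end{thm}

\subsection{Preliminary identities}

In this subsection and the next we work in the double. For $0<t\leq1$ and $v\geq0$
put
\begin{equation}\label{X}
X=t\D_0+vF,\qquad\text{so that}\qquad X^2=t^2\D^2+2tv\D^2\Lambda^{-1}+v^2 .
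\end{equation}
Thus $X^2$ is a function of $\Lambda$, and commutes with $F$. We abbreviate
$\partial a=[X,a]=t\,da+v[F,a]$, which lies in $\II$.

\begin{lemma}\label{heat}
Let each $A_j$ lie in $\II$ or be equal to $1$ or $F$, with at least one in $\II$.
Then for $s>q$,
\[
|\la A_0,\dots,A_m\ra_X|\leq Ct^{-s}e^{-v^2/2}
\prod_{A_j\in\II}\big(\|A_j\|+\|A_j\Lambda^{-s}\|_1\big).
\]
The bound persists if one entry is multiplied by $X$ on either side. For $t\geq1$
it holds without the factor $t^{-s}$.
\end{lemma}

\begin{proof}
Using cyclicity of $\tau$, collect the heat kernels between consecutive entries in
$\II$. The integrand becomes the trace of a product of factors
$A_je^{-\sigma'_jX^2/2}Y_j$, with $A_j\in\II$, $\sigma_j'\geq\sigma_j$,
$\sum\sigma_j'=1$ and $\|Y_j\|\leq1$. An extra $X$ changes the last bound to
$\sigma_j^{-1/2}$ for one $j$, and this is integrable. Now apply H\"older's
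inequality with exponents $1/\sigma_j'$, then \eqref{interp}, and finally
$\|\Lambda^se^{-X^2/2}\|\leq C\max(1,t^{-s})e^{-v^2/2}$.
\end{proof}

Define the {\bf transgression cochain} by $\Phi_{-1}=0$ and
\[
\Phi_m(a_0,\dots,a_m)=\sum_{j=0}^m(-1)^j
\la a_0,\partial a_1,\dots,\partial a_j,F,\partial a_{j+1},\dots,\partial a_m\ra_X .
\]
The next formula is that of Getzler and Szenes \cite{GS}. We recall the proof in
order to fix the signs and to cover the nonunital case.

\begin{lemma}\label{trans}
For $m\equiv P\pmod2$ we have $-\frac{d}{dv}J_m(X)=b\Phi_{m-1}+B\Phi_{m+1}$, and
\begin{equation}\label{BPhi}
B\Phi_{m+1}(a_0,\dots,a_m)=\sum_{j=0}^m(-1)^{j+1}
\la\partial a_0,\dots,\partial a_j,F,\partial a_{j+1},\dots,\partial a_m\ra_X .
\end{equation}
\end{lemma}

\begin{proof}
We read $[X^2,a]$ as $X\,\partial a+\partial a\,X$. All the brackets below then
converge absolutely by Lemma \ref{heat}, whose proof also justifies
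differentiation under the integral. Moving the last entry of a bracket to the front
changes the sign if that entry anticommutes with $\gamma$, and has no effect if it
commutes. Inserting $1$ after each entry in turn and summing leaves a bracket
unchanged. These two facts give \eqref{BPhi}. By Duhamel's formula,
$\frac{d}{dv}J_m=U-V$, where
\[
U=\sum_{i=1}^m\la a_0,\partial a_1,\dots,[F,a_i],\dots,\partial a_m\ra_X,\quad
V=\sum_{j=0}^m\la a_0,\dots,\partial a_j,XF+FX,\dots,\partial a_m\ra_X .
\]
Let $S_{ij}$ be the $j$-th bracket in $\Phi_m$ with $\partial a_i$ replaced by
$[X^2,a_i]$, and put
\[
S=\sum_{1\leq i\leq j}(-1)^{i+j-1}S_{ij}+\sum_{i>j}(-1)^{i+j}S_{ij}.
\]
Apply the graded commutator with $X$ to the product inside each bracket of
$\Phi_m$. The result has zero trace against $\gamma$, so the Leibniz rule gives
$-B\Phi_{m+1}+S+V=0$. Duhamel's formula also gives, reading the entries cyclically,
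\[
\la\dots,A,[X^2,a],A',\dots\ra_X=\la\dots,Aa,A',\dots\ra_X-\la\dots,A,aA',\dots\ra_X .
\]
Substitute this in $S$. The terms with an entry $Fa_i$ or $a_iF$ add up to $-U$.
The others add up to $-b\Phi_{m-1}$, since $\partial$ is a derivation. Hence
$V-U=b\Phi_{m-1}+B\Phi_{m+1}$.
\end{proof}

\subsection{The homotopy to the Chern character}

\begin{prop}\label{smallt}
Let $s>q$ and let $\epsilon$ be as in Lemma \ref{Fcomm}. For $0<t\leq1$ there are
cochains $\psi(t)=O(t^{-s})$ of degree at most $M-1$, continuous in $t$, with
\[
(J_m(t\D))_{m=P}^M=\ch+(b+B)\psi(t)+O(t^\epsilon).
\]
\end{prop}

\begin{proof}
Put $\psi_m(t)=\int_0^\infty\Phi_m\,dv$. By Lemma \ref{heat} and dominated
convergence, this is $O(t^{-s})$ and continuous in $t$, and $J_m(X)\to0$ as
$v\to\infty$. At $v=0$ we have $J_m(X)=J_m(t\D)$. So Lemma \ref{trans} gives
\[
J_m(t\D)=b\psi_{m-1}(t)+B\psi_{m+1}(t).
\]
It remains to show that $B\psi_{M+1}(t)=\ch+O(t^\epsilon)$.

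Let $p=M+1$ and $G=X^2-v^2$. By \eqref{X},
$t^2\D^2\leq G\leq t^2\Lambda^2+2vt\Lambda$. So for $0<\sigma\leq1$,
\[
t\|\Lambda^{1-\epsilon}e^{-\sigma G}\|\leq Ct^\epsilon\sigma^{-1/2},\qquad
\|\Lambda^{-\epsilon}(1-e^{-\sigma G})\|\leq(1+2v)t^\epsilon .
\]
Since $da\,\Lambda^{\epsilon-1}$ and $[F,a]\Lambda^\epsilon$ lie in $\LL^p$, it
follows that
\begin{equation}\label{close}
\big\|\partial a\,e^{-\sigma G}-v[F,a]\big\|_p\leq C(1+v)^2t^\epsilon\sigma^{-1/2}.
\end{equation}
In \eqref{BPhi} with $m=M$, merge the two heat kernels adjacent to $F$ and take out
the scalar $e^{-v^2}$. What is left is a product of $F$ and exactly $p$ factors
$\partial a_i\,e^{-\sigma_i'G}$. By \eqref{close} and H\"older's inequality, we may
replace each of these by $v[F,a_i]$. The error is at most
$Ct^\epsilon(1+v)^{2p}e^{-v^2}\prod_i(\sigma'_i)^{-1/2}$, whose integral over
$\sigma$ and $v$ is $O(t^\epsilon)$. As $F$ anticommutes with each $[F,a_i]$, moving
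it to the front cancels the sign $(-1)^{j+1}$. The main term is therefore
\[
\frac{M+1}{(M+1)!}\int_0^\infty v^{M+1}e^{-v^2}dv\ \tau(\gamma F[F,a_0]\cdots[F,a_M])
=\ch(a_0,\dots,a_M).\qedhere
\]
\end{proof}

\subsection{The remainder in the expansion}

We return to $\HH$. From now on $\re z>-1/4$.

\begin{prop}\label{kernel}
For $1\leq m\leq M$ of parity $P$ and large $\re z$,
\[
(\JJ_m^z-\ZZ_m^z)(a_0,\dots,a_m)=[K^z_m;a_0,da_1,\dots,da_m].
\]
Here $K_m^z$ is holomorphic for $\re z>-1/4$, vanishes to order $M-m+1$, and lies
in $S^{m+2\re z,\nu}$ with bounds locally uniform in $z$. We may take $\nu=-1/2$ if
$\rho$ has compact support, and $\nu$ locally bounded in $z$ if $\rho=1$.
\end{prop}

\begin{proof}
Put $w=z+m/2$, $\lambda_{-1}=\lambda_m$ and $y_j=\lambda_{j-1}^2-\lambda_j^2$. We
take $K^z_m=H-H'\prod_{j=0}^m\rho(\log(\lambda_{j-1}/\lambda_j))$, where
\[
H=\Gamma(w)\int_{\Delta_m}\Big(\sum_j\sigma_j\lambda_j^2\Big)^{-w}d\sigma,\qquad
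H'=\sum_{|k|\leq M-m}(-1)^{|k|}\alpha(k)\Gamma(w+|k|)
\frac{y_1^{k_1}\cdots y_m^{k_m}}{\lambda_m^{2w+2|k|}} .
\]
If $\Pi_{<L}$ is inserted after each of the $m+1$ operator entries in $\JJ^z_m$ and
$\ZZ^z_m$, then their difference becomes the partial sum of \eqref{series} over
$\max i_j<L$. For large $\re z$ we may let $L\to\infty$. Indeed $\Pi_{<L}\to1$
strongly, every product has a trace class factor, and the projections do not affect
the estimates in Lemma \ref{heat}.

With $u_j=\sigma_0+\dots+\sigma_{j-1}$ we have
$\sum\sigma_j\lambda_j^2=\lambda_m^2+\sum_{j=1}^mu_jy_j$. The integral of
$\prod u_j^{k_j}/k_j!$ over $0\leq u_1\leq\dots\leq u_m\leq1$ is $\alpha(k)$. Hence
$H'$ is the Taylor polynomial of $H$ in $y$ of degree $M-m$, which gives the order
of vanishing. Next, if $\lambda_h=\lambda_+$, then
\[
|\lambda^\ell\partial^\ell H|\leq C\int_{\Delta_m}
\Big(\sum_j\sigma_j\lambda_j^2\Big)^{-\re w}d\sigma
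\leq C\lambda_-^{-2\re w+1/2}\int_{\Delta_m}(\sigma_h\lambda_+^2)^{-1/4}d\sigma .
\]
So $H\in S^{2\re w,-1/2}$. Finally, $H'$ is a finite sum of monomials of total
degree $-2w$, and so lies in $S^{2\re w,\nu}$ for some $\nu$. If $\rho$ has compact
support, then $\lambda_+/\lambda_-$ is bounded on the support of the product of
cut-offs, so the second term of $K_m^z$ lies in $S^{2\re w,\nu}$ for every $\nu$.
\end{proof}

\begin{cor}\label{holo}
For a $QW^\beta$ triple, $\JJ^z_m-\ZZ^z_m$ is holomorphic on a half-plane
$\re z>-\epsilon$ with $\epsilon>0$, provided that $2\beta+\max(m,2)>q$.
\end{cor}

\begin{proof}
For $m=0$ both cochains equal $\Gamma(z)\tau(\gamma a_0\Lambda^{-2z})$. For
$m\geq1$ apply Proposition \ref{twojumps} with $n=M-m+1$, noting that $m+n>q$. We
may take $\theta=2\beta$ in general. For $m=1$ we may take $\theta=2\beta+1$, since
$a_0\in W^{\beta+1}$. Thus $m+\min(n,\theta)>q$, and the series of holomorphic
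functions \eqref{series} converges locally uniformly for $\re z>-\epsilon$.
\end{proof}

\subsection{The term of degree one}

If $2\beta+3>q$, Corollary \ref{holo} covers every odd degree except $m=1$. The
remainder in that degree may be singular, but after antisymmetrisation its singular
part is a coboundary.

\begin{prop}\label{degreeone}
Let the triple be odd and $QW^\beta$, with $M\geq3$ and $2\beta+3>q$. There is
$\chi^z\in C^2$, holomorphic for large $\re z$, such that
$B\chi^z=\JJ^z_1-\tilde\ZZ^z_1$ and $b\chi^z$ extends holomorphically to a
half-plane $\re z>-\epsilon$ with $\epsilon>0$.
\end{prop}

\begin{proof}
If $f_0,f_1$ are bounded, compactly supported functions of $\Lambda$, the trace
property gives
\begin{equation}\label{swap}
\tau(a_1f_0\,da_0\,f_1)=-\tau(a_0f_1\,da_1\,f_0),\qquad\tau(da_1\,f_0)=0.
\end{equation}
Since $H$ is symmetric, $\JJ_1^z$ is antisymmetric and vanishes for $a_0=1$.
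Therefore
\[
(\JJ^z_1-\tilde\ZZ^z_1)(a_0,a_1)=[K;a_0,da_1],\qquad
K(\lambda,\mu)=\tfrac12\big(K_1^z(\lambda,\mu)+K_1^z(\mu,\lambda)\big).
\]
For $a\in\A$ put $T_K(a)=\sum_i\iint_{Q_i}K(\lambda,\mu)E(d\lambda)aE(d\mu)$. We
have $\|\Pi_ia\Pi_j\|_1\leq C2^{s\min(i,j)}$, with a further factor $2^{-N|i-j|}$
for any $N$ in the tame case. So the series converges in trace norm for large
$\re z$. Define
\[
\chi^z(a_0,a_1,a_2)=\tfrac12\tau\big(a_0T_K(a_1)\,da_2\big).
\]
By \eqref{swap} and the symmetry of $K$,
\[
B\chi^z(a_0,a_1)=\tfrac12\big([K;a_0,da_1]-[K;a_1,da_0]\big)=[K;a_0,da_1].
\]

The Leibniz rule gives
\[
b\chi^z(a_0,\dots,a_3)=\tfrac12\tau\Big(a_0\big(a_1T_K(a_2)-T_K(a_1a_2)
+T_K(a_1)a_2\big)da_3\Big).
\]
As $K(\lambda_1,\lambda_1)=0$, we can factor the corresponding kernel:
\begin{gather*}
K(\lambda_1,\lambda_2)-K(\lambda_0,\lambda_2)+K(\lambda_0,\lambda_1)
=(\lambda_0-\lambda_1)(\lambda_1-\lambda_2)\,G,\\
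G=\int_0^1\!\!\int_0^1(\partial_\lambda\partial_\mu K)
\big(u\lambda_0+(1-u)\lambda_1,\ u'\lambda_2+(1-u')\lambda_1\big)\,du\,du' .
\end{gather*}
Put $G'=G\lambda_0/(\lambda_0+\lambda_3)$ and $a_0'=a_0+\Lambda a_0\Lambda^{-1}$.
Replacing $a_0$ by $a_0'$ multiplies a kernel by $1+\lambda_3/\lambda_0$, so
\begin{equation}\label{bchi}
b\chi^z(a_0,\dots,a_3)=\tfrac12[G';a_0',\delta(a_1),\delta(a_2),da_3].
\end{equation}
This is justified for large $\re z$ by inserting $\Pi_{<L}$ as before. The bounds
on the blocks of $a$ stated above hold for $a_1\Pi_{<L}a_2$ uniformly in $L$, so
$T_K(a_1\Pi_{<L}a_2)\to T_K(a_1a_2)$ in trace norm.

The function $\partial_\lambda\partial_\mu K$ lies in $S^{3+2\re z,\nu}$ and
vanishes to order $M-2$. The same then holds for $G$ as a function of three
variables. For $\nu\geq0$ this follows at once by differentiating under the
integral. For $\nu=-1/2$ we use in addition
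\[
\int_0^1(u\lambda+(1-u)\mu)^{-1/2}du\leq2\max(\lambda,\mu)^{-1/2}.
\]
Since $\lambda_0/(\lambda_0+\lambda_3)\leq\min(1,(\lambda_0/\lambda_3)^{1/2})$, it
also holds for $G'$ as a function of four variables. By Lemma \ref{classes},
Proposition \ref{twojumps} applies to \eqref{bchi} with $\theta=2\beta$. This
finishes the proof, because $3+\min(M-2,2\beta)>q$.
\end{proof}

\subsection{Proofs of Theorems \ref{approx}, \ref{expansion} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{approx}]
By Lemma \ref{heat}, the range $t\geq1$ contributes an entire function to $\JJ^z$.
On $(0,1]$, integrate Proposition \ref{smallt} against $2t^{2z-1}e^{-t^2}dt$. The
integral of $\psi(t)$ is holomorphic for $\re z>q/2$, and that of the error for
$\re z>-\epsilon/2$. Finally, $2\int_0^1t^{2z-1}e^{-t^2}dt-1/z$ is holomorphic for
$\re z>-1$. The second statement follows because $\sqrt\pi/\Gamma(z+1/2)$ is entire
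and equals $1$ at $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Part 1) is Corollary \ref{holo}. In part 2), if $M=1$ then $q<2$, and we
antisymmetrise the conclusion of part 1). If $M\geq3$, then
$\JJ^z-\tilde\ZZ^z-(b+B)\chi^z$ is holomorphic for $\re z>-\epsilon$ by Corollary
\ref{holo} and Proposition \ref{degreeone}, and $\chi^z$ has degree $2\leq M-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $g$ is entire and $g(0)=(2i)^{P/2}$. In case 1), Theorems \ref{approx}
and \ref{expansion} therefore give
\begin{equation}\label{final}
g(z)\ZZ^z=z^{-1}Ch_F+(b+B)\psi^z+h^z,
\end{equation}
with $h^z$ holomorphic for $\re z>-\epsilon$. Being linear, $\Res$ commutes with
$b$ and $B$. Hence $\phi=Ch_F+(b+B)\Res\psi^z$. Case 2) is the same with
$\tilde\ZZ^z$. The statements about $QC^k$ triples follow from Lemma \ref{classes}.
\end{proof}

\section{The smoothness hypotheses are optimal}

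We prove Theorem \ref{sharp}. All three examples are built from the projections
\[
e_\varepsilon=\begin{pmatrix}1-\varepsilon&\sqrt{\varepsilon(1-\varepsilon)}\\
\sqrt{\varepsilon(1-\varepsilon)}&\varepsilon\end{pmatrix},\qquad
0\leq\varepsilon\leq1,\qquad\|e_\varepsilon-e_0\|=\sqrt\varepsilon .
\]

\subsection{The even example}

Fix $q\geq2$. We use a discrete form of Stieltjes' example. Put
\[
c_l=c\,(-1)^l4^{-l(l+1)/2}\quad(l\in\Z),\qquad\Theta(w)=\sum_{l\in\Z}c_l4^{lw},
\]
where $1/c=\sum_{l\geq0}(-1)^l(2l+1)4^{-l(l+1)/2}\in(1/4,1)$. Then $|c_l|<4$, and
\begin{equation}\label{moments}
\Theta(j)=0\quad\text{for all }j\in\Z,\qquad\sum_llc_l=1 .
\end{equation}
For the first equation pair $l$ with $2j-1-l$, and for the second pair $l$ with
$-1-l$.

For integers $n\geq0$ and $|l|\leq n/2$ put
\[
x=4^n,\qquad y=4^{n+l},\qquad N=4\lceil\min(x,y)^q\rceil,\qquad\varepsilon=|c_l|/N .
\]
Take $N$ copies of the block $\C^2\oplus\C^2$ with
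\[
\D=\begin{pmatrix}0&\operatorname{diag}(x,y)\\ \operatorname{diag}(x,y)&0\end{pmatrix},
\qquad\gamma=\operatorname{sgn}(c_l)(1\oplus-1),\qquad e=e_\varepsilon\oplus e_0 .
\]
Let $\HH$ be the sum of all these blocks and of one extra block $\C\oplus\C$, on
which $\D=0$, $\gamma=1\oplus-1$ and $e=1\oplus0$. Let $\A$ be the span of $1$ and
$e$.

{\bf Summability and smoothness.} The trace of $\Lambda^{-s}$ is comparable to
$\sum_{n,l}\min(x,y)^{q-s}$, and $\min(x,y)\geq2^n$. So the spectral dimension is
$q$. On each block $e$ is within $\sqrt\varepsilon$ of a projection commuting with
$\D$. For every $K$,
\begin{equation}\label{size}
\sup_{n,l}\ 4^{K|l|}\sqrt\varepsilon\,\max(x,y)^{q/2}
\leq\sup_l|c_l|^{1/2}4^{(K+q/2)|l|}<\infty .
\end{equation}
Hence we have a tame spectral triple which is $QC^k$ whenever $k+1\leq q/2$. For
$T=de$ and $\beta=q/2-1$, the sum \eqref{sobolev} is at most a constant times
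\begin{equation}\label{size2}
\sum_{n,l}N\varepsilon\max(x,y)^q\min(x,y)^{-s}
=\sum_{n,l}|c_l|4^{q|l|}\min(x,y)^{q-s}<\infty .
\end{equation}

{\bf The index.} Each block contributes $\Tr(\gamma e)$ to the index pairing with
$e$. This is $1$ on the extra block and $0$ on all the others. So the index is $1$.

The next lemma completes the proof of Theorem \ref{sharp} 1) for $P=0$.

\begin{lemma}\label{words}
Let $W$ be a word in $e$ and $\D$ containing $d$ factors $\D$. Then
$Z_W(z)=\Tr(\gamma W\Lambda^{-d-2z})$ extends holomorphically to $\re z>-1$. If
$d=0$, then $Z_W(0)=0$.
\end{lemma}

\begin{proof}
The extra block contributes a constant. On any other block, the diagonal entries of
$W$ contain only even powers of $\sqrt{\varepsilon(1-\varepsilon)}$. So the trace
over that block is
\[
\operatorname{sgn}(c_l)\Big(p(x,y,\varepsilon)(1+x^2)^{-d/2-z}
+p'(x,y,\varepsilon)(1+y^2)^{-d/2-z}\Big),
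\]
where $p,p'$ are polynomials, homogeneous of degree $d$ in $(x,y)$, which depend
only on $W$. They vanish at $\varepsilon=0$, for then the flip of $\C^2\oplus\C^2$
commutes with $e$ and $\D$ and anticommutes with $\gamma$. Let $p_1,p_1'$ be their
coefficients of $\varepsilon$. Since $N\varepsilon=|c_l|$ and
$\varepsilon\leq\min(x,y)^{-2}$, the $N$ copies contribute
\[
c_l16^{-nz}\Big(p_1(1,4^l)+p_1'(4^{-l},1)4^{-2lz}\Big)
+O\big(|c_l|C^{|l|}16^{-n(1+\re z)}\big),
\]
locally uniformly in $z$. The errors sum to a function holomorphic for $\re z>-1$.
By the Gaussian decay of $c_l$, including the main terms with $|l|>n/2$ changes the
sum by an entire function. The sum of all the main terms is then
$(1-16^{-z})^{-1}$ times a linear combination of $\Theta(j)$ and $\Theta(-j-2z)$,
$0\leq j\leq d$. By \eqref{moments} these vanish wherever $16^{-z}=1$, so this sum
is entire.

For $W=1$ we have $Z_W=0$. For $W=e$ we have $p=-\varepsilon$ and $p'=\varepsilon$.
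So every main term and every error vanishes at $z=0$, and by \eqref{moments}
\[
Z_e(0)=1+\lim_{z\to0}\frac{\Theta(-2z)-\Theta(0)}{1-16^{-z}}=1-\sum_llc_l=0.\qedhere
\]
\end{proof}

\subsection{The odd example}

Given $q'\geq3$, take the product of the even example for $q=q'-1$ with a circle.
Thus let $u$ be the shift on $\ell^2(\Z)$, let $\Xi$ be multiplication by
$\xi\in\Z$, and put
\[
\A'=\A\otimes\C[u,u^{-1}],\qquad\D'=\D\otimes1+\gamma\otimes\Xi,\qquad
\Lambda'^2=\Lambda^2+\Xi^2 .
\]
For $s>1$, the sum $\sum_\xi(\lambda^2+\xi^2)^{-s/2}$ is comparable to
$\lambda^{1-s}$. So the spectral dimension is $q'$. We have
$[\D',a\otimes u^j]=(da+j\gamma a)\otimes u^j$. A matrix entry of this operator, or
of $a\otimes u^j$, links eigenvalues $(\lambda^2+\xi^2)^{1/2}$ and
$(\mu^2+(\xi+j)^2)^{1/2}$ of $\Lambda'$. Their difference is at most
$|\lambda-\mu|+|j|$, and their ratio is at most $C_j\max(\lambda/\mu,\mu/\lambda)$.
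So \eqref{size} and \eqref{size2} show that the triple is tame, $QW^\beta$ and
$QC^{[\beta]}$, with $\beta=q/2-1=(q'-3)/2$.

Over each block of $\HH$, $\D'$ is a bounded perturbation of $\gamma\otimes\Xi$.
That block therefore contributes $-\Tr(\gamma e)$ to the index pairing with the
unitary $e\otimes u+(1-e)\otimes1$. So the index is $-1$.

Now take a zeta function \eqref{zeta} with $m$ odd, and put $d=m+2|k|$, which is
odd. Expand each $\D'$ and move all powers of $u$ to one side. A term has zero
trace if it contains a nonzero power of $u$, an odd power of $\Xi$, or an odd
number of factors $\D$. In the other terms $\gamma$ occurs an odd number of times.
So we obtain a linear combination of functions
\[
\Tr\big((\gamma W\otimes\Xi^i)\Lambda'^{-d-2z}\big)
=\frac1{\Gamma(z+d/2)}\int_0^\infty t^{z+d/2-1}\Tr(\gamma We^{-t\Lambda^2})
\sum_{\xi\in\Z}\xi^ie^{-t\xi^2}dt .
\]
Here $W$ is a word with $d_0$ factors $\D$, the integers $i$ and $d_0$ are even,
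and $2h:=d-i-1\geq d_0$. By Poisson summation, the sum over $\xi$ differs from
$\Gamma(\frac{i+1}2)t^{-(i+1)/2}$ by a bounded function vanishing to infinite order
at $t=0$. Modulo entire functions we are left with
\[
\frac{\Gamma(\frac{i+1}2)\,\Gamma(z+h)}{\Gamma(z+d/2)}\,Z_W(z+h-d_0/2).
\]
By Lemma \ref{words} this is holomorphic for $\re z>-1$. Indeed, the only possible
pole is at $z=0$ with $h=0$, and then $d_0=0$ and $Z_W(0)=0$. This proves Theorem
\ref{sharp} 1) for $P=1$.\qed

\subsection{Antisymmetrisation is necessary}

Fix $q\geq2$ and $y>1$. For each $n\geq0$ take $2^n$ copies of $\C^2$, with
$\D=2^{n/q}\operatorname{diag}(1,y)$ and $e=e_\varepsilon$, $\varepsilon=2^{-n}$.
As in \eqref{size} and \eqref{size2}, this gives a tame odd triple over the span of
$1$ and $e$. It has spectral dimension $q$, and is $QW^\beta$ and $QC^{[\beta]}$
for $\beta=q/2-1$. The binomial expansion of the power of $\Lambda$ reduces each
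zeta function to geometric series, so all of them are meromorphic on $\C$.

For $m\geq3$ the trace over one block is $O(\varepsilon^{3/2}2^{-2n\re z/q})$. The
zeta function therefore converges near $z=0$, and $\phi_m=0$. For $m=1$, put
$f_k(y)=(y-1)(y^2-1)^k$. Then
\[
\zeta_k(z;e,e)=\sum_{n\geq0}2^{-2nz/q}
\big(f_k(y)+f_k(1/y)y^{-2z}+O(2^{-2n/q})\big),
\]
and so
\[
\phi_1(e,e)=\frac{\sqrt{2i}\,q}{2\log2}\sum_{k=0}^{M-1}
\frac{(-1)^k\Gamma(k+1/2)}{(k+1)!}\big(f_k(y)+f_k(1/y)\big).
\]
For large $y$ the term $f_{M-1}(y)$ dominates, so $\phi_1(e,e)\neq0$. Then
$(b\phi_1+B\phi_3)(e,e,e)=\phi_1(e,e)\neq0$. This proves Theorem \ref{sharp} 2).\qed

\section{Some corollaries}

Pairing with a cycle removes all the choices made in Section 4. Applied to the
Chern characters of projections and unitaries, the first corollary is the local
index formula with minimal smoothness.

\begin{cor}
Under the hypotheses of Theorem \ref{main} 1), let $c=(c_m)$ be a $(b,B)$-cycle of
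parity $P$. Then $g(z)\sum_{m\leq M}\ZZ_m^z(c_m)$ continues to a half-plane
$\re z>-\epsilon$, $\epsilon>0$, with at most a simple pole at $0$. Its residue
there is $Ch_F(c_M)$. The same holds for $\tilde\ZZ^z$ under the hypotheses of
Theorem \ref{main} 2).
\end{cor}

\begin{proof}
Evaluate \eqref{final} on $c$.
\end{proof}

The top component needs much less. The following zeta function form of Connes'
character formula involves no cut-off. Compare \cite{CPRS4,SZ} for smooth triples.
In the classical case $q=M$ it holds for every $\beta>0$, however large the
dimension.

\begin{cor}
Let $M\geq1$, let the triple be $QW^\beta$ with $2\beta>q-M$, and let
$\sum a_0\otimes\dots\otimes a_M\in\A^{\otimes M+1}$ be a Hochschild cycle. Then
\[
\sum\tau(\gamma a_0\,da_1\cdots da_M\Lambda^{-M-2z})
-\frac{M}{4z}\sum\tau(\gamma F[F,a_0]\cdots[F,a_M])
\]
extends holomorphically to a half-plane $\re z>-\epsilon$ with $\epsilon>0$.
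\end{cor}

\begin{proof}
Take a compactly supported cut-off. In degree $M$ the coboundary in Theorem
\ref{approx} is $b\psi^z_{M-1}$, which vanishes on Hochschild cycles. With
Corollary \ref{holo}, this proves the statement with $a_0^\flat$ and $da_j^\flat$
in the first trace.

To remove the cut-off, write each factor as $T=T^\flat+T^\sharp$ and expand. A term
with exactly one $\sharp$ has a kernel which vanishes near the diagonal and is
supported where $\lambda_+/\lambda_-$ is bounded. It is holomorphic for
$\re z>-\epsilon$ by Proposition \ref{twojumps}. Next, $T^\sharp$ only links
spectral values with $|\lambda-\mu|\geq c\max(\lambda,\mu)$ for some $c>0$. So
\eqref{sobolev} shows that $T^\sharp\Lambda^{-w}$ and $\Lambda^{-w}T^\sharp$ are
holomorphic in $\LL^2$ for $\re w>\max(0,q/2-\beta)$. In a term with at least two
$\sharp$'s, put $w=z+M/2$ and move one factor $\Lambda^{-w}$ next to the first
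$\sharp$ and one next to the last. This only conjugates some of the $T^\flat$ by
powers of $\Lambda$, so the term is holomorphic for $\re z>-\epsilon$.
\end{proof}

\end{document}
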